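\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\dS}{\operatorname{dS}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Collisions and convex polyhedra]{Collisions of particles and convex polyhedra:\\
an Alexandrov theorem for HS-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The link of a collision of particles in a 3-dimensional AdS spacetime is a positive causal
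HS-sphere. Barbot, Bonsante and Schlenker sorted these spheres into four types, and suggested
that under natural conditions they should all come from convex polyhedra in $\HS^3$. We prove
this for the four types and for all kinds of particles, and we find the exact condition. A
positive causal HS-sphere with at least three singular points bounds a convex polyhedron if and
only if it has no simple closed light-like geodesic and its simple closed space-like geodesics
are shorter than $2\pi$. The polyhedron is unique. The light-like condition cannot be omitted,
and both conditions are automatic when there are no tachyons.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Convex polyhedra and their boundaries}

By a theorem of Alexandrov \cite{alex}, a hyperbolic metric on the sphere with cone angles less
than $2\pi$ is induced on the boundary of a unique convex polyhedron of $\HH^3$, provided that
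doubly covered polygons count as polyhedra. The space $\HS^n$ of rays of $\R^{n,1}$ contains two
copies $\HH^n_\pm$ of hyperbolic space, separated by the de Sitter space $\dS^n$. We extend
Alexandrov's theorem to surfaces modelled on $\HS^2$.

\subsection{Collisions of particles}

Such surfaces appear in $2+1$ gravity. A neighborhood of a point where singular lines of an AdS
spacetime meet is determined by the link of this point, which is a singular HS-sphere
\cite{BBS}. Its singular points are the particles taking part in the collision: massive
particles, photons, tachyons, and BTZ-like singularities (black or white holes, possibly
extreme). The main classification result of \cite{BBS} is the following.

\begin{theorem}[{\cite[Theorem 5.6]{BBS}}]\label{tm:BBS}
A positive causal HS-sphere is of one of four types.
\begin{enumerate}
\item A past and a future hyperbolic disk are joined by a de Sitter annulus.
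\item There is one hyperbolic region, and each de Sitter region is a disk around one BTZ-like
singularity, extreme or not.
\item There is no de Sitter region.
\item There is no hyperbolic region, and there are one past and one future BTZ-like
singularities, extreme or not.
\end{enumerate}
\end{theorem}

This gives the arrangement of the regions, but not the geometry. For type (1), with massive
particles and tachyons only, \cite[Theorem 4.3]{BBS} describes the geometry by a convex
polyhedron of $\HS^3$. It is suggested in \cite[Section 4]{BBS} that this description might
extend to all collisions satisfying natural conditions.

\subsection{A classification by convex polyhedra}

\begin{defi}
A \emph{closed geodesic} of an HS-sphere $\Sigma$ is a simple closed polygonal curve without
time-like edges, which makes an angle at least $\pi$ on both sides at each of its points. It may
pass through tachyons and photons, and it is either space-like or light-like. We say that
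$\Sigma$ has \emph{positive mass} if it has no light-like closed geodesic, and all its
space-like closed geodesics have length less than $2\pi$.
\end{defi}

\begin{theorem}\label{tm:main}
Let $\Sigma$ be a positive causal HS-sphere with at least three singular points. Then $\Sigma$
is induced on a convex polyhedron of $\HS^3$, possibly a doubly covered polygon, if and only if
it has positive mass. This realization is unique up to an isometry of $\R^{3,1}$.
\end{theorem}

Collisions of positive mass are thus classified up to isomorphism by convex polyhedra. The four
types of Theorem \ref{tm:BBS} record the position of the polyhedron: it meets both $\HH^3_+$ and
$\HH^3_-$, it meets one of them and $\dS^3$, it misses $\dS^3$, or it misses $\HH^3_\pm$.

\begin{cor}\label{cor:main}
Every positive causal HS-sphere with at least three singular points and no tachyon is induced on
a unique convex polyhedron of $\HS^3$.
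\end{cor}

The positive mass condition of \cite[Definition 4.2]{BBS} mentions only space-like geodesics. In
Section \ref{ssc:example} we describe a collision of three tachyons which has no space-like
closed geodesic and bounds no polyhedron. So the light-like condition is needed, even in the
setting of \cite[Theorem 4.3]{BBS}.

\subsection{Earlier results}

Besides Alexandrov's theorem, several parts of Theorem \ref{tm:main} were known. Rivin
\cite{rivin} treated ideal polyhedra, and Fillastre \cite{fillastre} hyperbolic polyhedra with
finite, ideal and hyperideal vertices. The closest work is that of Schlenker \cite{shu,cpt}. He
characterized the metrics induced on polyhedra which meet one or both of $\HH^3_\pm$ and have no
vertex on $\partial\HH^3_\pm$, allowing more general faces than we do. The bound $2\pi$ comes
from these papers, and \cite[Theorem 4.3]{BBS} is derived from them. For polyhedra contained in
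$\dS^3$, which correspond to type (4), \cite{cpt} proves existence and uniqueness for a
restricted class of metrics. More recently, Chen and Schlenker \cite{CS} settled the case where
all the vertices are on $\partial\HH^3_\pm$. Theorem \ref{tm:main} covers the whole of type (4),
and allows light-like particles to be mixed with all the others. Its proof uses none of these
realization theorems.

\subsection{Outline of the proof}

The necessity of positive mass is proved in Section \ref{sc:necessity}. For the converse we
follow the idea of Volkov's proof of the Euclidean Alexandrov theorem \cite{volkov}. One cones
off the surface from one of its own points, allows angles larger than $2\pi$ around the inner
edges, and takes an extremal such cone. Related constructions appear in
\cite{BI,springborn} and, for space-like surfaces in Lorentzian spaces, in \cite{FI,brunswic}.
Sections \ref{sc:functions} and \ref{sc:generalized} develop the method for HS-spheres. Unlike
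in the Euclidean case, the cones can escape to infinity. We show in Section \ref{sc:proof} that
this produces a forbidden closed geodesic, much as in the work of Hodgson and Rivin \cite{HR}.
The same extremal problem gives uniqueness.

\section{Preliminaries}

\subsection{HS-spheres}\label{ssc:HS}

We write $q(x)=\la x,x\ra$, with $q<0$ on time-like vectors. A projective line of $\HS^2$ is
\emph{time-like} if it meets $\HH^2_\pm$, \emph{light-like} if it is tangent to
$\partial\HH^2_\pm$, and \emph{space-like} otherwise. A \emph{segment} or a \emph{triangle} is
the convex hull of two or three linearly independent rays.

An HS-sphere $\Sigma$ is modelled on $(\mathrm{SO}_0(2,1),\HS^2)$ outside finitely many singular
points. We use the same letter for a point of $\Sigma$ and for a vector representing it. A
\emph{function} on $\Sigma$ is a positively $1$-homogeneous function of these vectors. In the
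hyperbolic and de Sitter regions we evaluate it on unit vectors. Points with $q=0$ are called
\emph{null}. The directions at a point $v$ form a circle, the \emph{link}, which develops into
the circle of rays of $\R^{2,1}/\R v$. So an arc of directions can be compared with a half turn,
also called an angle $\pi$, and with a full turn.

A positive causal HS-sphere has no closed causal curve in its de Sitter regions, and its
singularities are of two sorts \cite[Section 3]{BBS}.
\begin{itemize}
\item Massive particles, photons and tachyons are obtained from a time-like, null or space-like
point of $\HS^2$ by removing a sector of time-like directions and gluing its sides.
\item At cusps and BTZ-like singularities, extreme or not, the link is the quotient of a maximal
open arc of time-like directions by a parabolic or hyperbolic isometry.
\end{itemize}
In all cases we have the following property.
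\begin{quote}
(P) The link of a singular point, cut open at any time-like direction, is shorter than a full
turn.
\end{quote}

A de Sitter region, with its BTZ-like points removed, is an annulus in which the leaves of both
light-like foliations run from the past end to the future end \cite[Corollary 5.3]{BBS}. The two
leaf spaces give circle-valued coordinates, which are monotone in opposite senses along causal
curves. The difference of their lifts is a time function, and the annulus is globally hyperbolic.

At a de Sitter point, a space-like and a light-like direction always bound an arc shorter than
$\pi$. This is why a closed geodesic is entirely space-like or entirely light-like. It has a
past side and a future side. A light-like one reverses its time direction only at null points,
so by causality it contains both a future and a past null point.

From now on $\Sigma$ is positive and causal, with at least three singular points.

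\subsection{Convex polyhedra}

A convex polyhedron $P\subset\HS^3$ is a convex polyhedral cone of $\R^{3,1}$ containing no
line. A \emph{realization} of $\Sigma$ is a map $f$ to $\R^{3,1}$ which is linear, isometric and
time-orientation preserving on each triangle of a triangulation, and which identifies $\Sigma$
with $\partial P$. If $P$ is a polygon, $\partial P$ means its double.

Let two time-like faces share an edge $e$. Starting from the flat position, bend the second one
inwards by the one-parameter group $R_\theta$ of isometries fixing $e$ pointwise. Let $N_\theta$
be its outer unit normal. For $x$ in this face and $a\in\R^{3,1}$,
\begin{equation}\label{eq:bend}
\frac{d}{d\theta}\la a,R_\theta x\ra=-\la a,N_\theta\ra\,\nu(x),
\end{equation}
where $\nu$ is a linear form vanishing on $e$ and positive on the face. So if $a$ is on the
inner side of both faces of a convex dihedron, then $\la a,\cdot\ra$ is convex across $e$ in the
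intrinsic chart, and strictly so unless $a$ is in the span of $e$. Conversely, if $a$ is
strictly on the inner side of both faces and $\la a,\cdot\ra$ is convex, then the dihedron is
convex.

\subsection{An example}\label{ssc:example}

Let $\xi$ be a future null vector and $e\in\xi^\perp$ a unit vector. The circle $\xi^\perp$
consists of $\pm\xi$ and of the two light rays $\ell_\pm=\{\pm e+s\xi : s\in\R\}$. Cut $\HS^2$
along it, and glue the two halves back along $\ell_\pm$ by
$$\varphi_+(s)=\max(s,\,2s,\,4s-2),\qquad \varphi_-(s)=\max(s,\,4s+2).$$
An isometry preserving the ray of $\xi$ acts on $\ell_\pm$ by $s\mapsto\lambda s\pm c$. So the
result is regular at $\pm\xi$, and has a tachyon at each of the three break points. These
tachyons have the same sign. They are positive after exchanging, if necessary, the roles of the
two halves. Causal curves cross the cut in one direction only, so we obtain a positive causal
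sphere of type (1).

A space-like geodesic crosses each half from a boundary point to its antipode. Its return map to
$\ell_+$ is $\psi^{-1}\circ\varphi_+$ or the inverse of this map, where
$\psi(s)=-\varphi_-(-s)=\min(s,4s-2)$. Since $\varphi_+>\psi$ everywhere, no space-like geodesic
closes up. However the cut is a light-like closed geodesic, so by the next section this sphere
has no realization.

\section{Closed geodesics on a convex polyhedron}\label{sc:necessity}

\begin{prop}\label{pr:necessity}
If $\Sigma$ has a realization, then it has positive mass.
\end{prop}

Let $\gamma$ be a closed geodesic. Suppose first that $P$ is a polygon. The de Sitter region of
$\gamma$ is the double of a strip between two time-like chains of sides, and $\gamma$ crosses
each chain once. So $\gamma$ covers a segment of $P$ twice. A segment of a light-like line
cannot contain both a future and a past null point. Hence $\gamma$ is space-like and shorter
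than $2\pi$.

We now assume that $P$ has interior points, and regard $\gamma$ as a polygon in $\HS^3$. It has
at least three corners. At a corner $x$, let $d_1,d_2\in x^\perp$ be the directions of the two
edges leaving $x$.

\begin{lemma}\label{le:corner}
If $\gamma$ is space-like and $d_1,d_2$ are unit vectors, then $\la d_1,d_2\ra>-1$.
\end{lemma}

\begin{proof}
Otherwise $d_1+d_2$ is a non-zero causal vector, say future-directed. The future arc of the link
from $d_1$ to $d_2$ has angle at least $\pi$. Let $d$ be its unit direction at angle $\pi$ from
$d_1$. The arc from $d_2$ to $d$ is a future time-like curve in the de Sitter plane of
$x^\perp$, so $d-d_2$ is future causal or zero. Hence $d_1+d$ is causal and non-zero, that is,
$\la d_1,d\ra\le-1$ and $d\ne-d_1$. But by \eqref{eq:bend} the function $\la d_1,\cdot\ra$ is
convex along the half turn from $d_1$ to $d$. So $\la d_1,d\ra\ge-1$, with equality only if this
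half turn is not bent, in which case $d=-d_1$.
\end{proof}

If $\gamma$ is light-like, let $\cA$ be the cone of past time-like vectors. If $\gamma$ is
space-like, let $\cA$ be the set of vectors whose projection to $x^\perp$ is past causal and
non-zero for all $x\in\gamma$. In both cases $\cA$ is convex. It contains an interior point
$a_0$ of $P$: take $a_0$ past time-like if $P$ meets $\HH^3_-$, which we may assume in types (1)
and (2) by reversing time, and take $a_0$ close to the past BTZ-like vertex in type (4).

\begin{lemma}\label{le:projection}
For $a\in\cA$, the projection $\gamma_a$ of $\gamma$ to the sphere of rays of $\R^{3,1}/\R a$ is
a strictly convex polygon.
\end{lemma}

\begin{proof}
No $a\in\cA$ lies in the span of an edge, or in $\pm(\R x+\R_+d_1+\R_+d_2)$ for a corner $x$.
This follows from Lemma \ref{le:corner} if $\gamma$ is space-like. If $\gamma$ is light-like,
these sets contain no time-like vector. So no edge of $\gamma_a$ degenerates and no corner
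becomes straight.

The polygon $\gamma_{a_0}$ is simple. The chord $d_1d_2$ cuts the link of $x$ in $P$ into two
parts. The directions of past time-like vectors form a convex set which misses the chord and
meets the past arc. Hence $a_0$ points into the past part, and $\gamma_{a_0}$ turns towards its
future side at every corner. It is therefore strictly convex.

Strict convexity is an open condition on $a$. It is also closed, because a limit of strictly
convex polygons, with at least three corners, no degenerate edge and no straight corner, is
strictly convex.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:necessity}]
Suppose that $\gamma$ is light-like. Take an edge $e$ containing a future null point $\xi$, and
write $e^\perp=\R\xi+\R m$. As $a$ ranges over $\cA$, the normal to the hyperplane spanned by
$a$ and $e$ takes all the values $m+c\xi$, $c\in\R$. By Lemma \ref{le:projection}, $\gamma$
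stays on the same side of all these hyperplanes, so $\gamma\subset\xi^\perp$. The past null
point of $\gamma$ is then $-\xi$, which is impossible since $P$ contains no line.

So $\gamma$ is space-like. By Lemma \ref{le:projection}, the convex cone generated by $\gamma$
contains no non-zero causal vector. By separation, there are a past and a future time-like
vector whose products with $\gamma$ are positive. Between them lies a past null vector $a$ with
$w=\la a,\gamma\ra>0$. Then $\gamma_a$ is a convex polygon in the Euclidean plane
$\{\la a,\cdot\ra=1\}/\R a$.

Along an edge $w''=-w$, so $\arctan(w'/w)$ decreases at unit speed. At a corner put
$\psi_i=\arctan(\la a,d_i\ra/w)$. The length of $\gamma$ is then the sum over the corners of
$\psi_1+\psi_2$. If $\beta$ is the interior angle of $\gamma_a$ at the corner, then
$$\la d_1,d_2\ra=\frac{\cos\beta-\sin\psi_1\sin\psi_2}{\cos\psi_1\cos\psi_2}.$$
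So Lemma \ref{le:corner} says that $|\psi_1+\psi_2|<\pi-\beta$. The exterior angles $\pi-\beta$
add up to $2\pi$.
\end{proof}

\section{Convex functions on HS-spheres}\label{sc:functions}

\subsection{Admissible functions}

We choose a point $p\in\Sigma$, the \emph{apex}, and put $\eps=q(p)$.
\begin{itemize}
\item \emph{Case I: types (1), (2), (3).} Reversing time if necessary, $\Sigma$ has a past
hyperbolic region $H_-$. We take a regular point $p\in H_-$ lying on none of the countably many
segments which join singular points. Here $\eps=-1$.
\item \emph{Case II: type (4).} We take the past BTZ-like singularity. Here $\eps=0$ if it is
extreme, and $\eps=1$ otherwise.
\end{itemize}
We will find a realization $f$ by looking for the function $\la f(p),f(\cdot)\ra$.

Let $h$ be a continuous function which is linear on each triangle of a triangulation, and convex
in the regular charts. On a triangle $h=\la y,\cdot\ra$, and we call $y$ the \emph{gradient}. The
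edges across which $y$ jumps are the \emph{creases}. They cut $\Sigma$ into open \emph{cells},
and cut the link of a point into \emph{sectors}. We put $\rho^2=h^2-\eps q$.

\begin{defi}
Such a function $h$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $h=\la p,\cdot\ra$ near $p$;
\item[(A2)] $q(y)\le\eps$ on each triangle, and $h$ increases towards the future in the de
Sitter regions;
\item[(A3)] $\rho^2>0$ outside $H_-$ in Case I, while $\rho^2>0$ and $h>0$ outside $p$ in
Case II.
\end{enumerate}
A point where $\rho=0$ is a \emph{source}. A cell on which $q(y)=\eps$ is a \emph{wall}.
\end{defi}

In Case I the gradients are past time-like. Hence $\rho^2\ge0$, and $h=\la z,\cdot\ra$ near any
source $z$. If $f$ is a realization, then $\la f(p),f(\cdot)\ra$ is admissible by
\eqref{eq:bend}, its gradient being the projection of $f(p)$ to the face.

If $\rho(v)>0$, the gradients allowed at $v$ by (A2) form a strictly convex subset $Y_v$ of the
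plane $\la y,v\ra=h(v)$. It is bounded by a circle, a parabola or a branch of a hyperbola. For
distinct $y,y'\in Y_v$,
\begin{equation}\label{eq:Y}
q(y)=\eps\ \Rightarrow\ \la y'-y,y\ra<0,\qquad\qquad q(y)=q(y')\ \Rightarrow\ q(y-y')>0.
\end{equation}
In a wall, the direction from a point towards $y$ is called \emph{backward}. It is time-like.

\begin{lemma}\label{le:wall}
A sector of a wall, bounded by creases, contains exactly one backward direction, at an angle in
$(0,\pi)$ from each of its sides. Each wall contains exactly one source, and is a polygon
star-shaped with respect to it.
\end{lemma}

\begin{proof}
By convexity and \eqref{eq:Y}, $y$ lies strictly on the inner side of each crease bounding the
wall. So a backward direction occurs within less than a half turn from each side of the sector.
Two occurrences would be a full turn apart, which (P) excludes.

The backward flow therefore preserves the compact surface obtained by completing the wall along
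its boundary. It is stationary only at the sources, which are sinks. It strictly decreases
$h/\rho$ in Case I and $h/\sqrt q$ in Case II. So every orbit ends at a source, and this source
is unique by connectedness.
\end{proof}

\subsection{The distance to the apex}

\begin{prop}\label{pr:h0}
There is an admissible function $h_0$ whose only cell is a wall, with source $p$. Every
admissible function satisfies $h\ge h_0$.
\end{prop}

\begin{proof}
The second statement follows from the first, by convexity of $h$ along the segments issued from
$p$. By Lemma \ref{le:wall} it suffices to construct $h_0$ with $q(y)=\eps$ everywhere and no
source other than $p$. We proceed region by region.

\emph{The past hyperbolic region.} Put $h_0=-\cosh d(p,\cdot)$. Shortest paths avoid the cone
points, so $h_0$ is locally a maximum of finitely many linear functions with $q(y)=-1$. Its
creases form the cut locus of $p$. This graph has connected complement, and its leaves are cone
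points. As $H_-$ has finite type, the graph is finite. Its unbounded edges end at cusps, or
transversally on the null circles.

\emph{Crossing a null circle.} Suppose that $h_0$ is defined, with finitely many creases, on the
past side of a null circle. At a point $z$ of the circle, let $y_1,\dots,y_k$ be the successive
gradients on this side. Continue $y_k$ and $y_1$ into the other half turn $J$ of the link, from
its two ends. If $k=1$ and $z$ is regular, they agree. Otherwise the arc going through $J$ from
the backward direction of $y_k$ to that of $y_1$ is shorter than a full turn, by (P). By
\eqref{eq:Y}, $y_k-y_1$ changes sign exactly once on this arc, from positive to negative, and
this happens at a time-like direction of $J$. We extend $h_0$ to $J$ by the maximum of the two
functions. This defines $h_0$ near the circle.

\emph{The de Sitter regions.} Write $h_0=\sinh\tau$, $e^\tau$ or $\cosh\tau$ for $\eps=-1$, $0$
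or $1$. The equation $q(y)=\eps$ means that $\tau$ has a unit time-like gradient. The function
$\tau$ is already defined near the past end, and we choose a level curve $c$ there. In the
future of $c$, let $\tau(x)-\tau(c)$ be the maximal proper time from $c$ to $x$. Maximizing
curves exist by global hyperbolicity. They leave $c$ orthogonally, away from its corners. They
do not pass through tachyons, since by (P) they would make an angle less than $\pi$ on one side.
Limits of maximizers are maximizers, so $h_0$ is again locally a maximum of finitely many linear
functions.

By the first part of Lemma \ref{le:wall}, at most one crease leaves any point towards the
future. New creases start only at tachyons, so there are finitely many. If the future end is a
null circle, we cross it as above. If it is a BTZ-like point, surround it by an orbit $c'$ of
the stabilizer of this point, and lift to the universal cover. The function $\tau$ is periodic
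on the lift of $c'$. So a maximizer ending at $x$ crosses it within half a period of the radial
line through $x$. Only finitely many gradients therefore occur in a fundamental sector, and
$h_0$ is piecewise linear up to the singular point.

\emph{The future hyperbolic region.} Near its boundary, a level set $c=\{h_0=\cosh R\}$ is a
convex curve made of circular arcs of radius $R$. Inside $c$ put $h_0=\cosh(R-d(c,\cdot))$. It
remains to check that $d(c,\cdot)<R$. Suppose that $d(c,x)=R$. The points of $c$ at distance $R$
from $x$ are not corners. They form a closed set, which is also open, since near such a point
$c$ is a circle centered at $x$. So $c$ has no corner. The rays from $p$ which reach $c$ then
form an open and closed set. Hence all rays from $p$ run to $x$, and $\Sigma$ has no singular
point other than $x$, a contradiction.
\end{proof}

\subsection{Angles}\label{ssc:angles}

Let $h$ be admissible. A triangle with $n^2:=\eps-q(y)>0$ can be placed in a hyperplane
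$N^\perp$ of $\R^{3,1}$, with $q(N)=1$. The vector $y-nN$, which we still call $p$, then
satisfies $q(p)=\eps$ and $h=\la p,\cdot\ra$. The triangle and $p$ span a \emph{pyramid}.

The time-like half-planes bounded by $\R p$ form a Riemannian surface of constant curvature
$-\eps$. Its length element at $x$ is $|dx^\perp|/\rho$, where $dx^\perp$ is the component
orthogonal to $p$ and $x$. Our triangle projects to a geodesic triangle of this surface, its
\emph{base}. The base of a triangle in a wall degenerates to a segment.

Let $v$ be a point with $\rho(v)>0$. If $v$ touches no wall, $\omega_v(h)$ denotes the sum of the
base angles at $v$, that is, the total angle of the pyramids around $pv$. In general we replace
$\eps$ by $\eps+\delta$, so that $n>0$ everywhere near $v$, and define $\omega_v(h)$ as the limit
when $\delta\to0^+$.

Each sector of a wall bounded by creases contributes $\pi$ to $\omega_v(h)$. Indeed the base
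metric on it depends smoothly on $\delta$, its kernel for $\delta=0$ is the backward direction,
and this direction has squared length of order $\delta$. For the same reason, the total angle of
such a sector tends to $\pi$ under any perturbation $h+\delta\varphi$ for which $n^2\ge c\delta$
with $c>0$.

The next two lemmas concern germs at $v$ of convex piecewise linear functions with gradients in
$Y_v$.

\begin{lemma}\label{le:comparison}
If $h\le h'$ and $h(v)=h'(v)$, then $\omega_v(h)\le\omega_v(h')$. The inequality is strict if
$h<h'$ along some crease of $h$ or $h'$ at $v$. In particular, $\omega_v\ge2\pi$ at regular
points.
\end{lemma}

\begin{proof}
Put $\eta=h'-h$ and $h_s=h+s\eta$, and assume first that $n>0$. In each pyramid write
$x=tp+\alpha v+b$, with $b$ orthogonal to $p$ and $v$. The vectors $b$ form a Euclidean cone of
angle $\omega_v(h_s)$. By \eqref{eq:bend} the dihedra are convex, so $t$ is a locally convex
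function of $b$. Across a crease $d$, its normal derivative jumps by some $\theta_d>0$.

Differentiating the Gram matrix of $(p,v,x)$ gives $\frac{d}{ds}|b|^2=-2t\eta$. On each sector
this is the deformation generated by the linear vector field $-\eta\nabla t$. Adding up the
rotations of the sides of the sectors, we get
$$\frac{d}{ds}\,\omega_v(h_s)=\sum_d\theta_d\,\frac{\eta(d)}{|b(d)|}\ \ge0.$$

The general case follows by letting $\delta\to0$. If $\eta(d)>0$ and $0<s<1$, the gradients of
$h_s$ on both sides of $d$ are interior to $Y_v$, so the corresponding term has a positive
limit. At a regular point, compare $h$ with one of its linear pieces.
\end{proof}

\begin{lemma}\label{le:half}
If $h$ is linear on a half turn at $v$, then $\omega_v(h)\le2\pi$. The inequality is strict if
$v$ is singular and touches no wall.
\end{lemma}

\begin{proof}
If $v$ is regular, $h$ is also linear on the opposite half turn, and $\omega_v=2\pi$. So let $v$
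be singular. It suffices to prove the strict inequality when $n>0$.

Let $I$ be the half turn and $J$ the complementary arc. Let $y_1$ and $y_2$ be the continuations
of $h|_I$ to $J$ from its first and last direction. They differ by the holonomy, which does not
fix $y_1$. By \eqref{eq:Y}, they agree exactly on a time-like line. We claim that $y_1-y_2$
passes from positive to negative at a direction $d\in J$.

If $J$ is at most a half turn, this follows from $h\ge\max(y_1,y_2)$ on $J$. Otherwise, by (P),
$v$ is a tachyon and the ends $e_1,e_2$ of $J$ are space-like. Take them to be unit vectors of
$v^\perp$, and regard $h$ as a function of directions through its derivative at $v$. Then
$h(e_2)=-h(e_1)$. The arc $J$ passes through $-e_1$ before it reaches $e_2$, and
$$h(-e_1)\ge y_1(-e_1)=h(e_2).$$
On the space-like quadrant containing $-e_1$ and $e_2$, both $h$ and $y_2$ increase strictly
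towards the future. So $-e_1$ is on the future side of $e_2$, and
$y_2(-e_1)>y_2(e_2)=y_1(-e_1)$. This proves the claim.

Let $h_*$ be equal to $h$ on $I$, to $y_1$ before $d$ and to $y_2$ after $d$. It is convex, and
linear on the link cut at $d$. So $\omega_v(h_*)<2\pi$ by (P). If $\omega_v(h)\ge2\pi$, some
convex combination of $h$ and $h_*$ has angle exactly $2\pi$. Its function $t$ is then convex on
the Euclidean plane and linear on a half-plane, hence also linear on the other half-plane. So a
neighborhood of $v$ is isometric to a dihedron, and $v$ is regular, a contradiction.
\end{proof}

\subsection{A finiteness property}

Fix a finite set $V$ which contains $p$ and the singular points, and is the vertex set of a
triangulation on whose triangles $h_0$ is linear. We may add any finite set to $V$. We fix a
vector representing each point of $V$.

\begin{lemma}\label{le:finite}
Only finitely many triangulations with vertex set $V$ carry an admissible function which is
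linear on their triangles.
\end{lemma}

\begin{proof}
Suppose that infinitely many edges $e_j$ occur, with functions $h_j$. A segment between points
of $V$ is determined by the way it crosses a fixed triangulation, so the number of crossings is
unbounded. An edge is simple, so each time it enters a small disk around a point of $V$ it winds
less than once around this point. Hence the length of $e_j$ outside these disks, for an
auxiliary Riemannian metric, is unbounded. A projective line has at most two null points. So
there is a small regular disk $D$, relatively compact in a hyperbolic or de Sitter region, such
that the auxiliary length of $e_j\cap D$ is unbounded.

Suppose that $D$ is hyperbolic. The gradient of $h_j$ is time-like, so
$|d\log|h_j||\le1$, and the ratio of any two values of $h_j$ on $D$ is uniformly bounded. The
edge meets the region of $D$ in one interval, on which $|h_j|=ae^s+be^{-s}$ with $a,b>0$, where
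$s$ is arclength. This bounds the length of $e_j\cap D$.

Suppose that $D$ is de Sitter, with metric $g$. For large $C$, the form $g+C\,dh_0^2$ is positive
definite on $D$. If $e_j$ is not space-like, then $g\le0$ along it, and $h_0$ is monotone on each
of its at most two de Sitter intervals. If $e_j$ is space-like, it is shorter than $\pi$. On each
half of it, with midpoint $s_0$, the function $h_0/\cos(s-s_0)$ is convex in $\tan(s-s_0)$. In
both cases the variation of $h_0$ on $e_j\cap D$ is bounded, and so is the auxiliary length.
This is a contradiction.
\end{proof}

\section{Generalized polyhedra}\label{sc:generalized}

\subsection{The base}

Let $h$ be admissible, with $p$ as its only source, and linear on the triangles of a
triangulation with vertex set $V$. It has a single wall $W$, which is an open disk. The
\emph{base} $B$ of $h$ is the complex $\Sigma\setminus W$, with the base metric on its triangles
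and edges. It is planar and simply connected, made of disks and segments. Its boundary length,
in which segments count twice, is the total angle at $p$. In Case I this is $2\pi$. The base of
$h_0$ is a tree.

\begin{defi}
Let $\cS$ be the set of these functions $h$ such that $\omega_v(h)\ge2\pi$ for all
$v\in V\setminus\overline W$ and, in Case I, the area of $B$ is at most $2\pi$. A function
$h\in\cS$ is \emph{tight} if $\omega_v(h)\le2\pi$ for all $v\in V\setminus\{p\}$.
\end{defi}

Note that $h_0\in\cS$. We will use the Alexandrov--Bol inequality \cite[\S2.2]{BZ}: a spherical
polyhedral disk with interior cone angles at least $2\pi$, area $A$ and perimeter $L$ satisfies
$L^2\ge A(4\pi-A)$, with equality only for a spherical cap.

\begin{lemma}\label{le:base}
Let $h\in\cS$ be non-tight. Then $B$ is $\mathrm{CAT}(-\eps)$, and the cells other than $W$ are
convex polygons. In Case I, $B$ has area less than $2\pi$ and contains no local geodesic of
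length $\pi$.
\end{lemma}

\begin{proof}
The links in $B$ are circles of length at least $2\pi$, or unions of arcs and points. So $B$ is
locally $\mathrm{CAT}(-\eps)$, and it is globally so in Case II.

Consider Case I. If the area is $2\pi$, the Alexandrov--Bol inequality, applied to the maximal
disks of $B$, shows that $B$ is a hemisphere. Then $h$ is tight. So the area is less than $2\pi$.
By the Gauss--Bonnet formula, $B$ then has no simple closed geodesic, and it is
$\mathrm{CAT}(1)$ by \cite[II.4.16]{BH}. A local geodesic of length $\pi$ would thus be embedded.
Slit $B$ along it and insert a spherical lune, so as to bring the area to $2\pi$. The boundary
length is unchanged and the interior angles are still at least $2\pi$, so the result is a
hemisphere. Then $B$ is a lune or a segment, and $h$ is tight, a contradiction.

Suppose that a cell other than $W$ has an angle larger than $\pi$ at a point $v$ of its
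boundary. Then $v$ is singular, and $\omega_v\le2\pi$ by Lemma \ref{le:half}. So $v$ touches no
wall, the inequality is strict, and this contradicts $h\in\cS$. These cells are therefore
locally convex in $B$. By what precedes they are convex polygons, containing no antipodal points.
\end{proof}

\subsection{Tight functions}

\begin{prop}\label{pr:tight}
If $h\in\cS$ is tight, then $h=\la f(p),f(\cdot)\ra$ for a realization $f$.
\end{prop}

\begin{proof}
The interior vertices of $B$ have angle $2\pi$. A boundary vertex has either one sector of $W$
and an angle at most $\pi$ in $B$, or two sectors of $W$ and no triangle of $B$. So $B$ is a
segment, or a convex polygon of constant curvature $-\eps$, possibly a lune or a hemisphere.

If $B$ is a segment, the two radii of $W$ leading to its ends cut $\Sigma$ into two congruent
polygons with time-like sides. So $\Sigma$ is the double of a polygon. By (P), its angles are
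less than $\pi$ at the singular points. They equal $\pi$ elsewhere, so the polygon is convex.

Otherwise the pyramids fit together in $\R^{3,1}$. Their union $P$ projects along $p$ onto the
convex cone over $B$. By \eqref{eq:bend}, $P$ is the epigraph of a convex function on this cone.
Its boundary consists of the graph, which is isometric to $\Sigma\setminus W$, and of the
triangles joining $p$ to the boundary of the graph, which make up $W$.

In both cases each singular point is a vertex. There are at least three of them, so the cone
contains no line.
\end{proof}

\subsection{Raising a vertex}

\begin{lemma}\label{le:raise}
Let $h\in\cS$ and $v\in V\setminus\{p\}$, with $\omega_v(h)>2\pi$. For all small $\delta>0$
there is $h_\delta\in\cS$ with $h_\delta(v)=h(v)+\delta$ and $h_\delta=h$ on $V\setminus\{v\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:half}, every sector at $v$ is shorter than $\pi$. Given a sector, let $w_1,w_2$
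be the first points of $V$ on its sides. They differ from $v$, since $B$ has no geodesic loop.
We claim that the triangle $\Delta=vw_1w_2$ lies in the closure of the cell. For cells other than
$W$, this follows from Lemma \ref{le:base}. For a sector of $W$, the inequality $\omega_v>2\pi$
shows that the path $w_1vw_2$ is a local geodesic of $B$. So it subtends less than a half turn at
$p$. This follows from Lemma \ref{le:base} in Case I, and is automatic in Case II. Hence
$pw_1vw_2$ is a strictly convex quadrilateral of $W$. This proves the claim, and gives
\begin{equation}\label{eq:quad}
p=\alpha_1w_1+\alpha_2w_2-\beta v,\qquad \alpha_1,\alpha_2,\beta>0 .
\end{equation}

The triangles $\Delta$ have disjoint interiors. On each of them, let $\varphi$ be the largest
convex function equal to $1$ at $v$ and to $0$ at the other points of $V\cap\Delta$. Extend
$\varphi$ by $0$, and put $h_\delta=h+\delta\varphi$. The function $\varphi$ is convex in each
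cell, and $h$ is strictly convex across the creases. So $h_\delta$ is convex for small $\delta$.
It is linear on the triangles of a triangulation with vertex set $V$, and is unchanged near $p$.

Condition (A2) is open outside $W$. In $W$, a non-zero linear piece $\ell$ of $\varphi$ has
$\ell(v)=1$ and $\ell(w_i)\le0$, so $\ell(p)<0$ by \eqref{eq:quad}. The new gradient satisfies
$$q(y)=\eps+2\delta\,\ell(p)+O(\delta^2)<\eps.$$
Thus $h_\delta$ is admissible, and $p$ is its only source.

All points of $V\cap\overline W$ other than $v$ remain in the closure of the wall. At the points
of $V\setminus\overline W$ other than $v$, the angle does not decrease, by Lemma
\ref{le:comparison}. We have $\omega_v(h_\delta)\to\omega_v(h)>2\pi$, by Section
\ref{ssc:angles}. Finally, the new base triangles have area tending to $0$, so in Case I the area
stays below $2\pi$.
\end{proof}

\subsection{Extremal functions}

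\begin{lemma}\label{le:closed}
Let $h_j\in\cS$ be non-tight functions, linear on the triangles of a fixed triangulation, and
converging to $h$. Then either $h\in\cS$, or $h=\la f(p),f(\cdot)\ra$ for a realization $f$ on a
doubly covered polygon.
\end{lemma}

\begin{proof}
Since $h\ge h_0$, the limit is admissible. Suppose that $p$ is its only source. Then $n>0$ on all
triangles outside its wall $W$. Their base angles and areas are limits of those for $h_j$, so
$h\in\cS$.

Otherwise we are in Case I, and $h$ has another source $p'\in H_-$, with wall $W'$. After passing
to a subsequence, the wall of $h_j$ is fixed and contained in $W$. So $W'$ lies in the base $B_j$
of $h_j$. By \eqref{eq:bend}, the function $s_j=h_j/\rho_j$ satisfies $s_j''+s_j\le0$ along the
geodesics of $B_j$ which avoid the vertices. It is at least some constant $-C$ on $\partial W'$,
and it tends to $-\infty$ at suitable points $b_j\to p'$ which are not vertices.

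Almost every geodesic through $b_j$ avoids the vertices. It reaches $\partial W'$ at distances
$r_1$ and $r_2$ from $b_j$, with $r_1+r_2<\pi$ by Lemma \ref{le:base}. Concavity gives
$$s_j(b_j)\sin(r_1+r_2)\ge-C(\sin r_1+\sin r_2),$$
so $r_1+r_2\to\pi$ uniformly. Integrating $1-\cos r$ over the directions at $b_j$, we see that
$W'$ has area at least $2\pi-o(1)$ in $B_j$. So there is no third source, and all other triangles
have area tending to $0$. The only cells of $h$ are therefore $W$ and $W'$.

Let $c$ be the cycle of creases separating them. The geodesics above, once extended, meet $c$ at
two points at distance at least $\pi-o(1)$. So the limiting base length of $c$ is at least
$2\pi$. This length is the angle which $c$ subtends at $p$, and also at $p'$. Hence $c$ is the
whole boundary of $W$ and of $W'$, and $p'$ is regular. The triangles joining an edge of $c$ to
$p$ and to $p'$ are congruent, since $h$ is continuous. So $\Sigma$ is the double of $W$, which
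is convex by (P).
\end{proof}

\begin{prop}\label{pr:extremal}
Choose numbers $M_v\ge h_0(v)$ for $v\in V$. At least one of the following holds.
\begin{enumerate}
\item[(a)] There is a realization $f$ with $\la f(p),f(v)\ra\le M_v$ for all $v\in V$.
\item[(b)] There is a non-tight $h\in\cS$ with $h(v)\le M_v$ for all $v\in V$, and with
$h(v)=M_v$ whenever $\omega_v(h)>2\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that (a) fails. The functions of $\cS$ satisfying the bounds include $h_0$, and none of
them is tight, by Proposition \ref{pr:tight}. By Lemmas \ref{le:finite} and \ref{le:closed}, one
of them maximizes $\sum_{v\in V}h(v)$. By Lemma \ref{le:raise}, it satisfies (b).
\end{proof}

\section{From a collision to a convex polyhedron}\label{sc:proof}

Theorem \ref{tm:main} follows from Proposition \ref{pr:necessity} and the next two propositions.

\subsection{Existence}

\begin{prop}
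If $\Sigma$ has no realization, then it has a closed geodesic which is light-like, or space-like
of length at least $2\pi$.
\end{prop}

\begin{proof}
Apply Proposition \ref{pr:extremal} with all the bounds equal to $M$, and let $M\to\infty$. By
Lemma \ref{le:finite}, we may assume that the resulting functions $h_M$ are linear on a fixed
triangulation, and that each $h_M(v)$ converges or tends to $+\infty$. The second case does
occur. At a bounded vertex $v\ne p$, we have $\omega_v(h_M)\le2\pi$ for large $M$.

The set $Z$ where $h_M$ stays bounded is the subcomplex spanned by the bounded vertices. It is
connected, by convexity along the segments issued from $p$. Let $U$ be a component of
$\Sigma\setminus Z$. It is an open disk, bounded by a closed edge path $\gamma$.

\emph{Step 1: $\gamma$ is simple and has no time-like edge.} Let $z$ be the third vertex of the
triangle of $U$ along an edge of $\gamma$. The gradient of $h_M/h_M(z)$ on this triangle
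converges to a non-zero vector orthogonal to the edge. By (A2) this vector is causal. So the edge
is not time-like, and $U$ lies on its future side. It follows that the vertices of $\gamma$ are
regular points, photons or tachyons, and that each sector of $U$ at a vertex contains all the
future directions there. So $\gamma$ is simple.

\emph{Step 2: $\gamma$ is a closed geodesic.} At a null point there are only two non-time-like
directions, so both angles equal $\pi$. Let $v$ be a de Sitter vertex. The angle of $U$ at $v$ is
at least $\pi$, since otherwise $h_M$ would be bounded on a chord crossing $U$. Suppose that the
opposite sector $I$, which lies in $Z$, is shorter than $\pi$.

The link of $v$ is obtained from a regular link by removing an arbitrary sector of rapidity $m$
from the future cone, where $m=0$ if $v$ is regular. We first work in the regular link, and
describe germs with value $h_M(v)$ by their derivatives on $v^\perp$. The sector $I$ contains the
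past cone. So we can choose three affinely independent time-like linear forms $t_1,t_2,t_3$,
positive on the future cone and negative on $\overline I$. After multiplying them by a large
constant, they satisfy (A2) strictly and are smaller than $dh_M$ on $\overline I$, for all $M$.
By Lemma \ref{le:comparison}, the germ $\max(t_1,t_2,t_3)$ has angle at least $2\pi+c$, with
$c>0$ independent of $M$.

Now take the maximum of $t_1,t_2,t_3$, of $\lambda t_1$, and of the linear pieces of $dh_M|_I$.
This germ agrees with $h_M$ on $I$, and its angle is also at least $2\pi+c$. Consider the future
sector of rapidity $m$ which is symmetric about the axis of $t_1$. For a large fixed $\lambda$,
the germ equals $\lambda t_1$ on this sector, and the base angle of the sector is less than $c$.
Remove the sector and glue its sides. We get a convex germ $h^*$ on $\Sigma$ with
$\omega_v(h^*)>2\pi$.

On a fixed neighborhood of $\overline I$ in the link we have $h_M\ge h^*$, by convexity. On the
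rest of the link the same holds for large $M$, because $dh_M\to+\infty$ uniformly there. Lemma
\ref{le:comparison} gives $\omega_v(h_M)>2\pi$, a contradiction.

\emph{Step 3: if $\gamma$ is space-like, its length is at least $2\pi$.} Give $U$ the base metric
of $h_M$, and let $\beta_v$ be its boundary angles. Its interior cone angles are at least $2\pi$,
so the Gauss--Bonnet formula gives
\begin{equation}\label{eq:GB}
-\eps\operatorname{Area}(U)+\sum_{v\in\gamma}(\pi-\beta_v)\ge2\pi .
\end{equation}
In each pyramid over $U$, replace every unbounded vertex $z$ by $z/h_M(z)$. The Gram matrix
converges. In the limit the unbounded vertices all become one null vector $\xi$, with
$\la\xi,p\ra=1$, orthogonal to the bounded vertices.

For a triangle with at least two unbounded vertices, the base area therefore tends to $0$, and so
does the angle at the bounded vertex, if there is one. A triangle along an edge $vw$ of $\gamma$
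has a non-degenerate limit. The projections of $v$ and $w$ orthogonal to $p$ and $\xi$ are
$v-\la p,v\ra\xi$ and $w-\la p,w\ra\xi$. They have the same Gram matrix as $v$ and $w$, so the
base angle at $\xi$ is the length of $vw$. By the Gauss--Bonnet formula for these triangles, the
left side of \eqref{eq:GB} tends to the length of $\gamma$.
\end{proof}

\subsection{Uniqueness}

\begin{prop}
Two realizations of $\Sigma$ differ by an isometry of $\R^{3,1}$.
\end{prop}

\begin{proof}
A realization $f$ is determined up to isometry by its function $\la f(p),f(\cdot)\ra$. Indeed
this function determines the pyramids and their gluing or, if all cells are walls, the polygon.

Given two realizations, with functions $h'$ and $h''$, add their vertices to $V$. Apply
Proposition \ref{pr:extremal} with $M_v=\min(h'(v),h''(v))$. A convex function satisfying these
bounds is at most $h'$ and $h''$ everywhere, since these are linear on the faces. The angles
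$\omega_v$ of a realization are at most $2\pi$, so Lemma \ref{le:comparison} excludes (b). We
thus get a third realization, whose function $h$ satisfies $h\le h'$ and $h\le h''$. It suffices
to show that $h=h'$.

By convexity, $h=h'$ on the wall of $p$ for $h'$. We claim that $\omega_v(h)=\omega_v(h')$ at all
points $v$ other than the sources.

In Case I, the link of $f(p)$ in the polyhedron has perimeter $2\pi$, for any realization $f$. If
it were a proper lune or a segment, $p$ would lie on an edge whose ends have $\omega<2\pi$. These
ends would be singular, contrary to the choice of $p$. So $p$ is interior to a face, and all the
angles $\omega_v$ equal $2\pi$.

In Case II, the two bases $B$ and $B'$ are convex Euclidean or hyperbolic polygons, possibly
segments. Both boundaries are parametrized by the link of $p$, and their exterior angles are the
numbers $2\pi-\omega_v$. A corner of $B'$ is a singular point at which $h=h'$. By Lemma
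\ref{le:comparison}, each exterior angle of $B$ is at least the corresponding angle of $B'$. So
if one of the bases is a segment, the other is the same segment. Otherwise Cauchy's arm lemma
shows that all the angles are equal. This proves the claim.

Now let $v\neq p$ be a vertex of the polyhedron of $h'$ at which $h(v)=h'(v)$. By Lemma
\ref{le:comparison}, $h'-h$ vanishes near $v$ along all creases of both functions. It then
vanishes on each sector between them, except possibly on a half turn. But $h'$ has a crease along
every edge not containing $p$. So a half turn at $v$ on which $h'$ is linear lies in the wall of
$p$, where $h=h'$ already. Hence $h=h'$ near $v$ and, by convexity, on all faces containing $v$.
Starting from the faces containing $p$, the equality spreads to the whole of $\Sigma$.
\end{proof}

\subsection{Collisions without tachyons}

\begin{proof}[Proof of Corollary \ref{cor:main}]
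Suppose that a closed geodesic $\gamma$ violates the positive mass condition. Its de Sitter
annulus $T$ is regular, so the leaves of one light-like foliation form a real projective circle.
Developing $\gamma$ shows that this circle, cut at a suitable point, covers at least a full turn
of $\partial\HH^2$. This is not the case near a BTZ-like singularity. So $\Sigma$ is of type (1),
and the same property holds for its past null circle $C$, developed from the side of $T$.

On successive arcs of $C$, the function $h_0$ has gradients $y_i\in\HH^2_-$. Give each arc the
visual measure $\mu_i$ seen from $y_i$. It is the angle filled by the rays from $p$ which reach
this arc. So the total measure of $C$ is at most $2\pi$, with equality only if the cut locus in
$H_-$ is empty. In that case there is no singular point on the past side of $C$.

Let $z$ be the junction of two arcs; every photon on $C$ is such a junction. The bisector of
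$y_i$ and $y_{i+1}$ ends at $z$. Starting from $z$, the density of $\mu_{i+1}-\mu_i$ is first
positive and then negative, with integral zero over a full turn. So
$\mu_{i+1}[z,w]>\mu_i[z,w]$ whenever $[z,w]$ is less than a full turn. By induction, an interval
covering a full turn has measure at least $2\pi$, and more if it has a junction in its interior.

Hence there is at most one singular point on $C$ or in its past. Reversing time gives the same
conclusion at the future end. So $\Sigma$ has at most two singular points, a contradiction.
\end{proof}

\begin{thebibliography}{BBS11}

\bibitem[Ale05]{alex}
A.~D. Alexandrov.
\newblock {\em Convex polyhedra}.
\newblock Springer, Berlin, 2005.

\bibitem[BBS11]{BBS}
T.~Barbot, F.~Bonsante, and J.-M. Schlenker.
\newblock Collisions of particles in locally AdS spacetimes I. Local description and global
examples.
\newblock {\em Comm. Math. Phys.}, 308:147--200, 2011. Numbering as in arXiv:1010.3602 (October
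2010).

\bibitem[BI08]{BI}
A.~I. Bobenko and I.~Izmestiev.
\newblock Alexandrov's theorem, weighted Delaunay triangulations, and mixed volumes.
\newblock {\em Ann. Inst. Fourier}, 58:447--505, 2008.

\bibitem[BH99]{BH}
M.~Bridson and A.~Haefliger.
\newblock {\em Metric spaces of non-positive curvature}.
\newblock Springer, Berlin, 1999.

\bibitem[Bru20]{brunswic}
L.~Brunswic.
\newblock Alexandrov theorem for $2+1$ flat radiant spacetimes.
\newblock arXiv:2012.01275, 2020.

\bibitem[BZ88]{BZ}
Yu.~D. Burago and V.~A. Zalgaller.
\newblock {\em Geometric inequalities}.
\newblock Springer, Berlin, 1988.

\bibitem[CS22]{CS}
H.~Chen and J.-M. Schlenker.
\newblock Weakly inscribed polyhedra.
\newblock {\em Trans. Amer. Math. Soc. Ser. B}, 9:415--449, 2022.

\bibitem[Fil08]{fillastre}
F.~Fillastre.
\newblock Polyhedral hyperbolic metrics on surfaces.
\newblock {\em Geom. Dedicata}, 134:177--196, 2008.

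\bibitem[FI09]{FI}
F.~Fillastre and I.~Izmestiev.
\newblock Gauss images of hyperbolic cusps with convex polyhedral boundary.
\newblock arXiv:0908.2044, 2009.

\bibitem[HR93]{HR}
C.~D. Hodgson and I.~Rivin.
\newblock A characterization of compact convex polyhedra in hyperbolic 3-space.
\newblock {\em Invent. Math.}, 111:77--111, 1993.

\bibitem[Riv94]{rivin}
I.~Rivin.
\newblock Intrinsic geometry of convex ideal polyhedra in hyperbolic 3-space.
\newblock In {\em Analysis, algebra, and computers in mathematical research (Lule\aa, 1992)}.
Dekker, New York, 1994.

\bibitem[Sch98]{shu}
J.-M. Schlenker.
\newblock M\'etriques sur les poly\`edres hyperboliques convexes.
\newblock {\em J. Differential Geom.}, 48:323--405, 1998.

\bibitem[Sch01]{cpt}
J.-M. Schlenker.
\newblock Convex polyhedra in Lorentzian space-forms.
\newblock {\em Asian J. Math.}, 5:327--363, 2001.

\bibitem[Spr20]{springborn}
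B.~Springborn.
\newblock Ideal hyperbolic polyhedra and discrete uniformization.
\newblock {\em Discrete Comput. Geom.}, 64:63--108, 2020.

\bibitem[Vol18]{volkov}
Yu.~A. Volkov.
\newblock Existence of convex polyhedra with prescribed development (thesis, 1955).
\newblock {\em Zap. Nauchn. Sem. POMI}, 476:50--78, 2018.

\end{thebibliography}

\end{document}
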